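\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\sC{\mathscr{C}}
\newcommand\sE{\mathscr{E}}
\newcommand\sF{\mathscr{F}}
\newcommand\sH{\mathscr{H}}
\newcommand\sL{\mathscr{L}}
\newcommand\sS{\mathscr{S}}
\newcommand\sV{\mathscr{V}}
\newcommand\eps{\varepsilon}
\newcommand\less{\setminus}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\osc}{osc}
\newcommand\step[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

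\begin{document}

\title[Uniqueness for Hybrid Jacobi Processes]{Uniqueness in Law and Failure of Pathwise Uniqueness for Hybrid Jacobi Processes in Mathematical Finance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hybrid Jacobi process, a model for the weights of stocks in an equity market, is a diffusion on the simplex whose noise vanishes like the square root of the distance to the boundary and whose drift jumps when two coordinates exchange ranks. Itkin and Larsson, who introduced the process, left open both its uniqueness in law and its pathwise uniqueness. We prove uniqueness in law for all admissible parameters and all starting points. We then prove that, in every sufficiently large dimension, there are admissible parameters for which pathwise uniqueness fails and no strong solution exists, from any starting point. The main ingredient is a stable system of Brownian particles, with equal volatilities and rank-dependent drifts, whose top Lyapunov exponent is positive.
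\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Intro}
We study existence and uniqueness, in the weak and the strong sense, for the stochastic differential equation
\begin{equation}
\label{eq:Jacobi}
dX_i=\frac12\left(\gamma_i+a_{r_i(X)}-\theta X_i\right)dt+\sum_{j=1}^d(\delta_{ij}-X_i)\sqrt{X_j}\,dW_j,\quad 1\le i\le d,
\end{equation}
on the simplex $\Delta^{d-1}:=\{x\in[0,1]^d:\sum_ix_i=1\}$. Here $W$ is a $d$-dimensional Brownian motion, $r_i(x)$ is the rank of $x_i$ in decreasing order (ties being broken by index), $a,\gamma\in\RR^d$, and $\theta:=\sum_i(a_i+\gamma_i)$. A \emph{solution} always means a $\Delta^{d-1}$-valued weak solution on an arbitrary filtered probability space. We impose no Markov property and no condition at the boundary. Individual parameters may be negative, provided they satisfy

\begin{assump}[Inward drift condition]
\label{assump:Inward}
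For every non-empty proper subset $I\subset\{1,\ldots,d\}$,
\begin{equation}
\label{eq:thetaI}
\theta_I:=\sum_{i\in I}\gamma_i+\sum_{k>d-|I|}a_k>0.
\end{equation}
\end{assump}

Solutions to \eqref{eq:Jacobi} are the \emph{hybrid Jacobi processes} of Itkin and Larsson \cite{IL}, with their volatility parameter scaled to one, and are called \emph{rank Jacobi processes} when $\gamma=0$. When $a=0$, one recovers the Wright--Fisher diffusion. In stochastic portfolio theory, $X_i$ is the share of the $i$-th company in the total capitalization of a market, and the rank-dependent drift shapes the distribution of capital.

Under Assumption \ref{assump:Inward}, Itkin and Larsson use a Dirichlet form to construct a solution from Lebesgue-almost every starting point, and they pose both uniqueness in law and pathwise uniqueness as open problems \cite[\S 2.1]{IL}. The difficulty lies at the corners of the simplex, where the discontinuities of the drift meet the degeneracy of the noise and the drift cannot be removed by a change of measure. We answer both questions.

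\subsection{Summary of main results}
\label{subsec:Summary}
The first answer is positive.

\begin{thm}[Existence, uniqueness in law, and ergodicity]
\label{thm:MainLaw}
For every $x\in\Delta^{d-1}$, equation \eqref{eq:Jacobi} has a solution with $X(0)=x$, and its law is unique. These laws form a Feller process which converges in total variation to a unique invariant law, exponentially fast and uniformly in $x$.
\end{thm}

The second answer, which is our principal result, is negative.

\begin{thm}[Failure of pathwise uniqueness and of strong existence]
\label{thm:MainPathwise}
There is an integer $d_0$ with the following property. For every $d\ge d_0$ and $\theta_*\in(0,1)$, there is an $a\in\RR^d$ such that, with $\gamma=0$,
$$
\theta_I=\theta_*\quad\hbox{if }|I|=d-1,\qquad \theta_I\ge1\quad\hbox{if }1\le|I|\le d-2,
$$
and such that, for every starting point $x\in\Delta^{d-1}$, pathwise uniqueness fails for \eqref{eq:Jacobi} and no solution is adapted to the completed filtration of $W$.
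\end{thm}

\begin{rmk}[Sharpness of the condition $\theta_*<1$]
If $\theta_I\ge1$ for all non-empty proper $I$, a solution started in the interior never reaches the boundary; see \cite[\S 2.4]{IL}, or Step 1 of the proof of Lemma \ref{lem:SimplexFromOrthant}. In the interior the noise is smooth and non-degenerate, so pathwise uniqueness from such points follows from the theorems of Veretennikov and Krylov \cite{Veretennikov,Krylov}. Theorem \ref{thm:MainPathwise} shows that the threshold $1$ in this sufficient condition cannot be lowered, even at the vertices alone.
\end{rmk}

Theorem \ref{thm:MainPathwise} rests on a result about non-degenerate diffusions. Let $\varrho_i(y)$ be the rank of $y_i$ in \emph{increasing} order and, for $g\in\RR^n$ and a Brownian motion $B$, consider
\begin{equation}
\label{eq:Brownian}
dY=b(Y)\,dt+dB,\qquad b_i(y):=g_{\varrho_i(y)}.
\end{equation}
Put $G_k:=g_1+\cdots+g_k$ and $c_k:=g_{k+1}-g_k$, and call $g$ \emph{stable} if $G_n=0$ and $G_k>0$ for $1\le k<n$. Let $\Pi$ be the orthogonal projection onto $\sE:=\{y:\sum_iy_i=0\}$. For stable $g$, the process $\Pi Y$ has a unique invariant law, under which the gaps between consecutive particles are independent exponential variables with rates $2G_1,\ldots,2G_{n-1}$ \cite{PalPitman}.

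For a pair $e=\{i,j\}$, let $\alpha_e$ be the difference of the $i$-th and $j$-th coordinate vectors and let $L^e_t:=\int_0^t\delta_0(Y_i-Y_j)\,ds$ be the collision local time. At a collision of the pair $e$, let $k_e-1$ be the number of particles below it; by Girsanov's theorem there are no triple collisions at positive times. The linearization of \eqref{eq:Brownian} is
\begin{equation}
\label{eq:Linearization}
dM_t=dH_t\,M_t,\quad M_0=I,\qquad H_t:=\sum_e\alpha_e\alpha_e^\top\int_0^tc_{k_e}\,dL^e.
\end{equation}
When $\Pi Y$ is stationary, the subadditive ergodic theorem shows that $t^{-1}\log\|M_t\|$ converges, almost surely and in mean, to a constant $\lambda$.

\begin{thm}[Positivity of the top Lyapunov exponent]
\label{thm:MainLyapunov}
For all sufficiently large $n$, there is a stable $g\in\RR^n$ such that $c_k\ne0$ for $1\le k<n$ and $\lambda>0$.
\end{thm}

\begin{rmk}[Scope of the results]
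We do not estimate $d_0$, and we do not classify the parameters for which pathwise uniqueness holds.
\end{rmk}

\subsection{Survey of previous research}
\label{subsec:Survey}

\subsubsection{Degenerate and rank-based diffusions}
Uniqueness in law for square-root diffusions with corners was proved for continuous coefficients and strictly inward drift by Athreya, Barlow, Bass, and Perkins \cite{ABBP}; see Epstein and Mazzeo \cite{EpsteinMazzeo} for the regularity theory. Bass and Pardoux \cite{BassPardoux} allow piecewise constant coefficients but require ellipticity. Itkin and Larsson \cite{IL2} prove well-posedness for the \emph{ranked} weights in a related model until the boundary is reached. Gu\'erin and Krell \cite{GuerinKrell} prove strong well-posedness for two particles with rank-dependent drifts and locally Lipschitz noise. Guasoni and Mayerhofer \cite{GuasoniMayerhofer} obtain strong solutions on the simplex for locally Lipschitz drifts when the boundary is not attained.

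Our proof of Theorem \ref{thm:MainLaw} combines two known ideas. One is the induction over corners of \cite{BassPardoux,TaylorWilliams}. The other is the skew-product relation between squared Bessel and Wright--Fisher processes \cite{Goia,Pal}.

\subsubsection{Pathwise non-uniqueness and Lyapunov exponents}
Barlow \cite{Barlow} constructed equations with rough diffusion coefficients which are unique in law but have no strong solution. Recent counterexamples with singular drifts are due to Hess-Childs and Rowan \cite{HessChildsRowan} and to Luo and Zhao \cite{LuoZhao}. The latter is closest to ours in method, since it also relies on a positive Lyapunov exponent. In \eqref{eq:Jacobi}, by contrast, the drift is bounded and is confined to a finite-dimensional family.

Le Jan \cite{LeJan} and Baxendale and Harris \cite{BaxendaleHarris} showed that isotropic Brownian flows of gradient type are unstable in high dimensions, and Theorem \ref{thm:MainLyapunov} exhibits a similar effect. We adapt the argument of Furstenberg and Kifer \cite{FurstenbergKifer} to pass from the top exponent to growth in every direction, and that of Baxendale and Stroock \cite{BaxendaleStroock} to obtain repulsion from the diagonal. The construction of distinct solutions from many small perturbations follows a scheme of Burdzy, Mueller, and Perkins \cite{BMP}.

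\subsection{Mathematical highlights and guide to the article}
\label{subsec:Guide}
We prove Theorem \ref{thm:MainLaw} in \S \ref{sec:Law} and Theorem \ref{thm:MainLyapunov} in \S \ref{sec:Lyapunov}. The drift in \S \ref{sec:Lyapunov} contains a term which alternates with the parity of the rank. For large $n$ this term acts on tangent vectors as a multiplicative noise, whose covariances we compute explicitly (Lemma \ref{lem:Correlations}). We follow the volume of a subspace of dimension proportional to $n$, so that errors need only be small on average over the particles.

We prove Theorem \ref{thm:MainPathwise} in \S \ref{sec:Pathwise}. Near a vertex of the simplex, the logarithms of the $n=d-1$ small coordinates approximately solve \eqref{eq:Brownian}. The instability of that system keeps two solutions apart at every scale while they leave the vertex (Proposition \ref{prop:Separation}).

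\subsection{Notation and conventions}
An equation is \emph{well-posed} if, from each point of its state space, it has a solution which is unique in law. A \emph{synchronous pair} consists of two solutions on one filtered space driven by the same Brownian motion. Such pairs exist from any two starting points from which there are solutions: one takes the solutions to be conditionally independent given the noise, as in \cite{YamadaWatanabe}. We write $p_t$ for the centered Gaussian density of variance $t$, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm. The positive constants $c$ and $C$ may change from line to line.

\section{Existence and uniqueness in law}
\label{sec:Law}
In \S \ref{subsec:Stability} we show that limits of approximate solutions are solutions, and in \S \ref{subsec:Induction} we prove Theorem \ref{thm:MainLaw} by induction on the dimension. The induction also involves the equation
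\begin{equation}
\label{eq:Orthant}
dS_i=\frac12\left(\gamma_i+a_{r_i(S)}\right)dt+\sqrt{S_i}\,dW_i\quad\hbox{on }[0,\infty)^d.
\end{equation}
We call $(a,\gamma)$ \emph{strictly admissible} if Assumption \ref{assump:Inward} holds and $\theta>0$.

\subsection{Stability of solutions}
\label{subsec:Stability}

\begin{lem}[Limits of approximate solutions]
\label{lem:Stability}
Suppose that $X^\eps$ is $\Delta^{d-1}$-valued, $X^\eps(0)\to x$, and $(X^\eps,W^\eps)$ obeys \eqref{eq:Jacobi} except for adapted jumps whose total size on each bounded interval tends to zero in probability. Then the family is tight and each limit point is a solution starting at $x$. Every solution spends zero time on the boundary and on the sets $\{x_i=x_j\}$. The same statements hold for synchronous pairs, and for \eqref{eq:Orthant} with strictly admissible parameters.
\end{lem}

\begin{proof}
The drift is bounded and the diffusion matrix $\sigma$ is continuous with at most linear growth, so the family is tight. By convergence of stochastic integrals \cite{KurtzProtter}, a limit point obeys $dX=v_t\,dt+\sigma(X)\,dW$, where $W$ is a Brownian motion in the joint filtration. For almost every $t$, the vector $v_t$ lies in the convex hull of the cluster values of the drift at $X(t)$.

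Consider the face on which $x_i=0$ precisely for $i\in I$, and put $X_I:=\sum_{i\in I}X_i$. Near this face the coordinates in $I$ are the $|I|$ smallest, so on the face $X_I$ has drift $\theta_I/2>0$. Since $d\langle X_I\rangle\le X_I\,dt$, the occupation formula shows that the local time of $X_I$ at zero vanishes. Tanaka's formula then gives $1_{\{X_I=0\}}\,dX_I=0$, so $X$ spends zero time on the face. In the interior, $\langle X_i-X_j\rangle$ has positive density, so $X$ spends zero time on $\{x_i=x_j\}$. Thus, for almost every $t$, the drift is continuous at $X(t)$ and equals $v_t$. The argument applies to each member of a pair, and to \eqref{eq:Orthant}.
\end{proof}

\subsection{Induction on the dimension}
\label{subsec:Induction}

\begin{lem}[From orthants to the simplex]
\label{lem:SimplexFromOrthant}
Let $d\ge2$ and suppose that \eqref{eq:Orthant} is well-posed for strictly admissible parameters in all dimensions less than $d$. Then, in dimension $d$, the law of a solution to \eqref{eq:Orthant} is unique until it first reaches the origin, and Theorem \ref{thm:MainLaw} holds.
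\end{lem}

\begin{proof}
\step{1}{Uniqueness away from the origin.}
Fix $x\ne0$ in the orthant and let $I:=\{i:x_i=0\}$. Near $x$, the coordinates $(S_i)_{i\in I}$ solve a system of the form \eqref{eq:Orthant} with strictly admissible parameters. In particular, four times their sum is a squared Bessel process of dimension $2\theta_I$. For $j\notin I$, replace $\sqrt{S_j}$ away from $x_j$ by a Lipschitz function bounded away from zero and infinity, and keep the bounded drift. This defines a global equation which agrees with \eqref{eq:Orthant} near $x$.

The global equation is well-posed. Indeed, Girsanov's theorem removes the drift of the coordinates $j\notin I$, which then become functionals of $(W_j)_{j\notin I}$. Tilting by the stochastic exponential of $\sum_{j\notin I}\int f_j\,dW_j$, with deterministic $f_j$, preserves the equation for $(S_i)_{i\in I}$ and hence its law. So $(S_i)_{i\in I}$ is independent of $(W_j)_{j\notin I}$, and the joint law is determined. Localization \cite[\S 6.6]{StroockVaradhan} now gives the first assertion.

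\step{2}{Well-posedness on the simplex.}
Given a solution $X$, define $E>0$ by $E(0)=1$ and $dE/E=\frac12\theta\,dt+\sum_j\sqrt{X_j}\,dW_j$. Then $\langle E,X_i\rangle=0$, and It\^o's formula shows that $S:=EX$ solves \eqref{eq:Orthant} in the clock $\int E\,dt$. Both $X$ and the clock can be recovered from $S$, because $E=\sum_iS_i$. Stopping when $E$ leaves $(1/j,j)$ and letting $j\to\infty$, we obtain uniqueness from Step 1. Existence from almost every point is proved in \cite[\S 2.1]{IL}. Lemma \ref{lem:Stability} extends it to every point and shows that the law depends continuously on that point.

\step{3}{Ergodicity.}
Let $O$ be an open ball with closure in the interior of the simplex. A solution enters the interior at once, and there Girsanov's theorem compares it with a smooth non-degenerate diffusion. Hence it visits $O$ before time $1$ with positive probability. This probability is lower semicontinuous in the starting point, so it is bounded below. The same comparison gives $\PP_x(X(t)\in O')\ge c$ for $x\in\bar O$ and $1\le t\le2$, whenever the Borel set $O'$ fills at least half of $O$. Either a given set or its complement does so. Thus the laws at time $2$ from any two points have total variation distance at most $1-c$, and iteration completes the proof.
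\end{proof}

\begin{lem}[From the simplex to the orthant]
\label{lem:OrthantFromSimplex}
Under the hypotheses of Lemma \ref{lem:SimplexFromOrthant}, equation \eqref{eq:Orthant} is well-posed in dimension $d$ for strictly admissible parameters.
\end{lem}

\begin{proof}
For any solution, $R:=\sum_iS_i$ obeys $dR=\frac12\theta\,dt+\sqrt R\,dB$ for a Brownian motion $B$, so its law is determined. Conversely, let $R$ solve this equation with $R(0)>0$ and let $X$ be an independent solution to \eqref{eq:Jacobi}. By It\^o's formula,
\begin{equation}
\label{eq:SkewProduct}
S(t)=R(t)\,X\Bigl(\int_0^t\frac{du}{R(u)}\Bigr)
\end{equation}
solves \eqref{eq:Orthant} until $R$ vanishes. By Lemma \ref{lem:SimplexFromOrthant}, every solution has this law until then.

For existence, restart \eqref{eq:SkewProduct} at a point with $R=\eps$ whenever it is at the origin. The expected number of restarts before $R$ reaches a fixed level is $O(1+\eps^{\theta-1})$. The total size of the jumps therefore tends to zero, and Lemma \ref{lem:Stability} applies.

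For uniqueness, it suffices to identify the law of $S(t)$ for each $t>0$ and each starting point \cite[\S 6.2]{StroockVaradhan}. Conditioning at the first zero of $R$ reduces us to $S(0)=0$. Let $f$ be bounded, let $\pi$ be the invariant law of $X$, and put $\bar f(r):=\int f(rx)\,\pi(dx)$. Consider the successive time intervals which begin when $R$ reaches $\eps$ and end at the next zero of $R$. On $\{R(t)>\eps\}$, the time $t$ lies in one of them; call its left endpoint $t_\eps$. Conditioning at the beginning of each interval, and using \eqref{eq:SkewProduct} and uniform ergodicity, we find
$$
|\EE f(S(t))-\EE\bar f(R(t))|\le C\,\PP(R(t)\le\eps)+C\,\EE\Bigl[\exp\Bigl(-c\int_{t_\eps}^t\frac{du}{R(u)}\Bigr);R(t)>\eps\Bigr].
$$
As $\eps\downarrow0$, the time $t_\eps$ decreases to the last zero $t_0$ of $R$ before $t$, and $R(t)>0$ almost surely. Write the martingale part of $R$ as a Brownian motion in the clock $\int R\,du$. L\'evy's modulus of continuity gives $\sup_{[t_0,t_0+h]}R=O(h\log(1/h))$, so $\int_{t_0}^tdu/R=\infty$. Hence $\EE f(S(t))=\EE\bar f(R(t))$.
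\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MainLaw}]
In dimension one, \eqref{eq:Orthant} is a squared Bessel equation and is well-posed. Apply Lemmas \ref{lem:SimplexFromOrthant} and \ref{lem:OrthantFromSimplex} inductively.
\end{proof}

\section{Positivity of the Lyapunov exponent}
\label{sec:Lyapunov}
We choose the drifts in \S \ref{subsec:Drifts}. In \S \ref{subsec:Correlations} we compute correlations of signed collision local times for independent Brownian motions, and in \S \ref{subsec:Averaging} we turn these into averaging formulae for \eqref{eq:Linearization}. Theorem \ref{thm:MainLyapunov} is proved in \S \ref{subsec:Volume}. Constants in this section do not depend on $n$. All $o(\cdot)$ terms refer to $n\to\infty$ and are uniform in the configurations, indices, and matrices involved.

\subsection{Choice of the drifts and regular configurations}
\label{subsec:Drifts}
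Let $\mu(y):=\int|y+v|\,p_1(v)\,dv$. Then $\mu'(y)=\int\sign(y+v)\,p_1(v)\,dv$, $\mu''=2p_1$, $\mu=\mu''+y\mu'$, and $|\mu'|<\mu$. Set
$$
\beta:=\int(\mu'/\mu)^2\,p_1\,dy\in(0,1).
$$
Integration by parts gives $1=\int(\mu''/\mu+(\mu'/\mu)')\,p_1\,dy$ and $\int\mu'^4\mu^{-3}\,dy=\frac32\int\mu'^2\mu''\mu^{-2}\,dy$, that is,
\begin{equation}
\label{eq:MuIdentities}
\int\frac{\mu''}{\mu}\,p_1\,dy=\frac{1+\beta}2\quad\hbox{and}\quad\int\frac{\mu'^4}{\mu^3}\,dy=3\beta.
\end{equation}
For $u\in[0,1]$, let $w(u):=\sin\pi u$ and
$$
\omega:=Aw^{200},\qquad F:=2w^{5/4}(w^{5/4})''=\frac{5\pi^2}8w^{1/2}(1-5w^2).
$$
We fix the constant $A$ so large that
\begin{equation}
\label{eq:ChoiceOfA}
F+8\beta\omega^2\ge w^{1/2}\quad\hbox{on }[0,1],
\end{equation}
and define $g$ through its partial sums,
\begin{equation}
\label{eq:Gk}
G_k:=n\,w(k/n)^{5/4}+\psi(k),\qquad\psi(k):=(-1)^k\omega(k/n),\quad0\le k\le n.
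\end{equation}
For $n>A$, the vector $g$ is stable and $|g_k|\le C$. The two terms in \eqref{eq:Gk} give decompositions $b=b^0+b^1$, $c_k=c^0(k)+\chi(k)$, and $H=H^0+H^1$, where
\begin{equation}
\label{eq:ck}
|c^0(k)|\le\frac Cn\,w(k/n)^{-3/4},\qquad\chi(k)=(-1)^{k-1}\left(\omega(\tfrac{k-1}n)+2\omega(\tfrac kn)+\omega(\tfrac{k+1}n)\right).
\end{equation}
By avoiding countably many values of $A$, we ensure that no $c_k$ vanishes. Writing $\ell^e_t:=\int_0^t\chi(k_e)\,dL^e$, we have $H^1=\sum_e\alpha_e\alpha_e^\top\ell^e$. In stationarity, the occupation formula and the law of the gaps give
\begin{equation}
\label{eq:WallRate}
\EE\sum_e\int_0^t1_{\{k_e=k\}}\,dL^e=G_kt.
\end{equation}

We shall work on the time interval $[0,2\tau]$, with
$$
\tau:=n^{-7/4}\quad\hbox{and}\quad l:=\sqrt\tau\log n,\quad\hbox{so that}\quad n\sqrt\tau=n^{1/8},\quad n\tau=n^{-3/4}.
$$
For an initial configuration $x\in\RR^n$, put $u_i:=\varrho_i(x)/n$, $\omega_i:=\omega(u_i)$, and $\rho_i:=2nw(u_i)^{5/4}$. The number $\rho_i$ is the equilibrium density of particles near $x_i$. We call $i$ a \emph{bulk index} if $w(u_i)\ge n^{-1/20}$, in which case $\rho_i\sqrt\tau\ge n^{1/16}$.

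\begin{defn}[Regular configuration]
\label{defn:Regular}
A configuration $x$ with distinct coordinates is \emph{regular} if
\begin{enumerate}
\item Every interval of length $\sqrt\tau$ contains at most $3n^{1/8}$ particles; and
\item For each bulk index $i$, every interval $J\subset[x_i-3l,x_i+3l]$ of length $n^{-1/100}\sqrt\tau$ contains $\rho_i|J|$ particles, up to a relative error of at most $n^{-1/100}$.
\end{enumerate}
\end{defn}

We say that an event has \emph{overwhelming probability} if its complement has probability $O(n^{-K})$ for every $K$. Bernstein's inequality for sums of independent exponential variables shows that the stationary configuration is regular with overwhelming probability. For regular $x$ and bulk $i$,
\begin{equation}
\label{eq:Density}
\sum_qp_t(z-x_q)=(1+o(1))\rho_i,\qquad\tau\le t\le2\tau,\quad|z-x_i|\le l.
\end{equation}

Let $\PP_x$ be the law of \eqref{eq:Brownian} and $\PP^0_x$ the law of Brownian motion, both started at a regular $x$. Let $\Omega_n$ be the event that, during $[0,2\tau]$, no particle moves farther than $l$ and no $L^e$ exceeds $l$. It has overwhelming probability under both laws. The random variables which we integrate below have moments bounded by powers of $n$, so we may disregard irregular configurations and the complement of $\Omega_n$. On $\Omega_n$, each particle meets at most $Cn^{1/8}\log n$ others. Its rank changes by at most this amount, and
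\begin{equation}
\label{eq:Crude}
\max_i\sum_{e\ni i}L^e_{2\tau}\le C\eps_n,\qquad\eps_n:=n\tau\log^2n.
\end{equation}
Since $|c_k|\le C$, the matrix of total variations of the entries of $H$ has row and column sums at most $C\eps_n$. Its powers dominate, entry by entry, the terms of the iterated integral series for $M$. Therefore, on $\Omega_n$,
\begin{equation}
\label{eq:Dyson}
\|H_t\|\le C\eps_n\quad\hbox{and}\quad\|M_t-I-H_t\|\le C\eps_n^2,\qquad t\le2\tau.
\end{equation}
We call a term \emph{negligible} if it is $O(n^{-8})$. If $e$ contains an index which is not in the bulk, then $|\chi(k_e)|\le Cn^{-10}$ on $\Omega_n$, so every expectation below which involves $\ell^e$ is negligible.

\subsection{Correlations of signed collision local times}
\label{subsec:Correlations}
Throughout this subsection, $x$ is regular and $\EE^0$ denotes expectation under $\PP^0_x$.

\begin{lem}[Decorrelation of parities]
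\label{lem:Parity}
Let $i$ be a bulk index, $|z'-x_i|\le l$, $z\in\RR$, $\tau\le t\le2\tau$, and $0\le s\le t$. Let $S$ be a set of at most four indices, and put
$$
\nu:=\#\{q\notin S:Y_q(s)<z\},\quad\nu':=\#\{q\notin S:Y_q(t)<z'\},\quad\delta:=|z-z'|+\sqrt{t-s}.
$$
If each of $\chi_1,\chi_2$ is an integer translate of $\chi$ or $\psi$, then
\begin{equation}
\label{eq:ParityBound}
|\EE^0\chi_2(\nu')|\le Ce^{-c\rho_i\sqrt\tau},\qquad|\EE^0\chi_1(\nu)\chi_2(\nu')|\le Ce^{-c\rho_i\min\{\delta,\sqrt\tau\}}.
\end{equation}
If $t-s=r/\rho_i^2$ and $z'-z=y/\rho_i$ with $(r,y)$ in a bounded set, then
\begin{equation}
\label{eq:ParityLimit}
\EE^0(-1)^{\nu+\nu'}=\exp\left(-2\sqrt r\,\mu(y/\sqrt r)\right)+o(1),
\end{equation}
where the exponent is $-2|y|$ when $r=0$.
\end{lem}

\begin{proof}
Because $\omega$ is a trigonometric polynomial, $\chi_1$ and $\chi_2$ are combinations, with bounded coefficients, of a fixed number of sequences $\zeta^k$ with $|\zeta|=1$ and $|\zeta+1|\le C/n$. Let $\pi_q$ be the probability that exactly one of the events $\{Y_q(s)<z\}$ and $\{Y_q(t)<z'\}$ occurs. By independence,
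$$
|\EE^0\zeta_1^\nu\zeta_2^{\nu'}|\le\prod_{q\notin S}\left(|1-2\pi_q|+C/n\right)\le C\exp\Bigl(-2\sum_{q\notin S}\min\{\pi_q,1-\pi_q\}\Bigr).
$$
There are at least $\rho_i\sqrt\tau$ indices $q\notin S$ with $|x_q-z'|\le\sqrt\tau$. For these, $\PP^0_x(Y_q(t)<z')\in[c,1-c]$, and the same product bound with a single event proves the first inequality in \eqref{eq:ParityBound}. The two events are positively correlated, so we also have $1-\pi_q\ge c$.

It remains to bound $\pi_q$ from below for these $q$. If $s<\tau/2$, conditioning on $Y_q(s)$ gives $\pi_q\ge c$. If $s\ge\tau/2$, suppose by symmetry that $z\ge z'$. The variable $Y_q(s)$ has density at least $c/\sqrt\tau$ on $(z'-\sqrt{t-s},\min\{z,z'+\sqrt\tau\})$, and from any point of this interval the event $Y_q(t)\ge z'$ has probability at least $c$. Hence $\pi_q\ge c\min\{\delta/\sqrt\tau,1\}$, which proves the second inequality.

In the setting of \eqref{eq:ParityLimit}, we have $\max_q\pi_q\le C\delta/\sqrt\tau=o(1)$. Given the increment $v$ of $Y_q$ over $[s,t]$, exactly one event occurs when $Y_q(s)$ lies between $z$ and $z'-v$. Definition \ref{defn:Regular} therefore yields
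$$
\sum_{q\notin S}\pi_q=\rho_i\int|z'-z-v|\,p_{t-s}(v)\,dv+o(1)=\sqrt r\,\mu(y/\sqrt r)+o(1).
$$
The left side of \eqref{eq:ParityLimit} is $\prod_{q\notin S}(1-2\pi_q)$, and the result follows.
\end{proof}

We have $b^1=-\nabla U$, where $U(y):=\int\psi(\#\{q:y_q<z\})\,dz$. For pairs $e$ and $f$, define
$$
C_{ef}:=\EE^0\int_\tau^{2\tau}\ell^f_t\,d\ell^e_t,\qquad D_e:=\EE^0\int_\tau^{2\tau}\left(U(Y(t))-U(x)\right)d\ell^e_t.
$$
For a set $S$ of indices containing a specified bulk index $i$, put
$$
J_S:=\rho_i^{1-|S|}\int_\tau^{2\tau}\!\!\int\prod_{q\in S}p_t(z-x_q)\,dz\,dt.
$$

\begin{lem}[Asymptotics of the correlations]
\label{lem:Correlations}
Let $i\in e$ be a bulk index and $S:=e\cup f$. Up to negligible terms,
$$
C_{ef}=\left(\beta_{|S|}\omega_i^2+o(1)\right)J_S\quad\hbox{and}\quad D_e=\left(4\omega_i^2+o(1)\right)J_e,
$$
where $\beta_2=4+4\beta$, $\beta_3=-8\beta$, and $\beta_4=24\beta$. Up to a negligible term, the bound $|C_{ef}|\le CJ_S$ remains valid when $\ell^f_t$ is replaced by $\ell^f_t-\ell^f_\tau$.
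\end{lem}

\begin{proof}
\step{1}{Reduction to nearby collisions.}
The quantity $C_{ef}$ is the integral, over $\tau\le t\le2\tau$, $0\le s\le t$, and $z,z'\in\RR$, of
\begin{equation}
\label{eq:TwoTimeDensity}
p_{t-s}(z'-z)^{|e\cap f|}\prod_{q\in f}p_s(z-x_q)\prod_{q\in e\less f}p_t(z'-x_q)
\end{equation}
times the expectation of $\chi(k_f(s))\chi(k_e(t))$, conditioned on the pair $f$ meeting at $(s,z)$ and the pair $e$ meeting at $(t,z')$. The total mass of \eqref{eq:TwoTimeDensity} is at most $\EE^0L^e_{2\tau}L^f_{2\tau}\le C\tau$. We may discard collisions at a distance greater than $l$ from the starting point of a participant.

Given the paths with indices in $S$, the integers $k_f(s)$ and $k_e(t)$ are translates of $\nu$ and $\nu'$, so \eqref{eq:ParityBound} bounds the conditional expectation. The region $\delta>n^{-1/100}\sqrt\tau$ is therefore negligible. In the remaining region, $p_s(z-x_q)=(1+o(1))p_t(z'-x_q)$ for $q\in f$. Substitute $t-s=r/\rho_i^2$ and $z'-z=y/\rho_i$, and note that $|e\cap f|=4-|S|$. The powers of $\rho_i$ and the integration in $(t,z')$ produce $J_S$, and the integrand in $(r,y)$ is dominated by the integrable function $Cp_r(y)^{4-|S|}e^{-c(|y|+\sqrt r)}$. This proves the upper bound, also when $s$ is restricted to $[\tau,t]$.

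\step{2}{Evaluation of the limit.}
Let $(r,y)$ lie in a compact subset of $(0,\infty)\times\RR$. With overwhelming probability, $\nu$ and $\nu'$ equal $nu_i+o(n)$, and then \eqref{eq:ck} gives
$$
\chi(k_f(s))\chi(k_e(t))=16\omega_i^2(-1)^{\nu+\nu'}\prod_{q\in e\less f}\sign(Y_q(s)-z)\prod_{q\in f\less e}\sign(Y_q(t)-z')+o(1).
$$
The factors are conditionally independent. Each sign in the second product has mean $-\mu'(y/\sqrt r)$. Each sign in the first has mean $\mu'(y/\sqrt r)+o(1)$, because the drift of the relevant Brownian bridge over $[s,t]$ is $O((t-s)l/\tau)=o(1/\rho_i)$. By \eqref{eq:ParityLimit} and dominated convergence, the formula for $C_{ef}$ holds with
$$
\beta_m=16\int_0^\infty\!\!\int p_r(y)^{4-m}\left(-\mu'(y/\sqrt r)^2\right)^{m-2}e^{-2\sqrt r\mu(y/\sqrt r)}\,dy\,dr.
$$
Replacing $y$ by $y\sqrt r$ and integrating in $r$, we obtain
$$
\beta_2=16\int\frac{p_1^2}\mu\,dy,\qquad\beta_3=-8\int\frac{\mu'^2}{\mu^2}\,p_1\,dy,\qquad\beta_4=8\int\frac{\mu'^4}{\mu^3}\,dy.
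$$
The stated values follow from \eqref{eq:MuIdentities}.

\step{3}{The term $D_e$.}
On $\Omega_n$, the integral in $z$ which defines $U(Y(t))-U(x)$ may be restricted to the $l$-neighborhood of $\{x_1,\ldots,x_n\}$, a set of measure at most $2nl$. The part coming from $U(x)$ is deterministic, and its contribution is negligible by the first bound in \eqref{eq:ParityBound}. For the other part, repeat Steps 1 and 2 with $s=t$ and $S=e$. The two colliding particles lie on the same side of $z$, so they do not affect the parity there. The resulting constant is $4\omega_i^2\int e^{-2|y|}\,dy=4\omega_i^2$.
\end{proof}

By \eqref{eq:Density}, the sum of $J_S$ over the sets $S\ni i$ of size $m$ is $(1+o(1))\tau/(m-1)!$. Counting the pairs $e,f$ with a given union, we deduce that, for every index $i$,
\begin{gather}
\label{eq:SumShared}
\sum_{e\ni i}\sum_{f\ni i}C_{ef}=(\beta_2+\beta_3)\omega_i^2\tau+o(\tau)=(4-4\beta)\omega_i^2\tau+o(\tau),
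\\
\label{eq:SumAll}
\sum_{e\ni i}\Bigl(D_e+\sum_fC_{ef}\Bigr)=\left(4+\beta_2+2\beta_3+\tfrac12\beta_4\right)\omega_i^2\tau+o(\tau)=8\omega_i^2\tau+o(\tau).
\end{gather}
Next, for a bulk index $i$ and $j\ne i$, let $J_{ij}^*$ be the sum of $J_S$ over the sets $S\supset\{i,j\}$ with $|S|\le4$. Then $J^*_{ij}\le C\tau n^{-1/16}$ and $\sum_{i\ne j}J^*_{ij}\le Cn\tau$. If $\|Q\|\le1$, then $\|Q\|_{HS}^2\le n$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:OffDiagonal}
\sum_{i\ne j}J^*_{ij}\left(|Q_{ij}|+|Q_{ji}|\right)=o(n\tau).
\end{equation}
In a term $C_{ef}$ which is not negligible, all indices are in the bulk and their densities $\rho_q$ are comparable. Thus \eqref{eq:OffDiagonal} allows us to drop all off-diagonal matrix entries from the sums below.

\subsection{Averaging over short time intervals}
\label{subsec:Averaging}
Put $K_{ij}:=\omega_i^2J_{\{i,j\}}/\tau$ when $x$ is regular, $i$ is a bulk index, and $j\ne i$, and put $K_{ij}:=0$ otherwise. For regular $x$,
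\begin{equation}
\label{eq:K}
\sum_jK_{ij}=\omega_i^2+o(1)\quad\hbox{and}\quad0\le K_{ij}\le\frac Cn\,p_{4\tau}(x_i-x_j).
\end{equation}
In particular, the row and column sums of $K$ are bounded.

\begin{prop}[Averaging formulae]
\label{prop:Averaging}
Let $Y$ solve \eqref{eq:Brownian}, with $\Pi Y$ stationary and $x=Y(0)$. Let $Q,Q'$ be $\sF_0$-measurable matrices of norm at most one. Then, up to errors $o(n\tau)$,
\begin{align}
\label{eq:FirstOrder}
\EE\int_\tau^{2\tau}\tr(Q\,dH_t)&=\tau\,\EE\sum_i\left(F(u_i)-8\omega_i^2\right)Q_{ii},
\\
\label{eq:SecondOrder}
\EE\int_\tau^{2\tau}\tr(QH_tQ'\,dH_t)&=\tau\,\EE\Bigl[(4-4\beta)\sum_i\omega_i^2Q_{ii}Q'_{ii}+(4+4\beta)\sum_{i,j}K_{ij}Q_{ii}Q'_{jj}\Bigr].
\end{align}
\end{prop}

\begin{proof}
We condition on $\sF_0$, except when using \eqref{eq:WallRate}. On $[0,2\tau]$, the density of $\PP_x$ with respect to $\PP^0_x$ is $\Gamma:=\exp(\Lambda_{2\tau}-|g|^2\tau)$, where $\Lambda_t:=\int_0^tb(Y)\cdot dY$ has deterministic quadratic variation $|g|^2t\le Cnt$. Hence, in $L^2(\PP^0_x)$,
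\begin{equation}
\label{eq:Girsanov}
\|\Gamma-1\|_2\le C\sqrt{n\tau}\quad\hbox{and}\quad\|\Gamma-1-\Lambda_{2\tau}\|_2\le Cn\tau.
\end{equation}

\step{1}{The second-order formula.}
Since $|c^0(k)|G_k\le C$, equation \eqref{eq:WallRate} shows that $H^0$ has expected total variation $O(n\tau)$. By \eqref{eq:Dyson} and Fubini's theorem, the terms in \eqref{eq:SecondOrder} which contain $H^0$ contribute $O(n\tau\eps_n)$. By \eqref{eq:Crude}, the remaining term is $O(n\eps_n^2)$ on $\Omega_n$. Replacing $\PP_x$ by $\PP_x^0$ thus costs $O(n\eps_n^2\sqrt{n\tau})=O(n\tau\cdot n^{-1/8}\log^4n)$, and leaves
$$
\sum_{e,f}C_{ef}\,(\alpha_e^\top Q\alpha_f)(\alpha_f^\top Q'\alpha_e).
$$
Keep only the diagonal entries, by \eqref{eq:OffDiagonal}. The coefficient of $C_{ef}$ is then $(Q_{ii}+Q_{jj})(Q'_{ii}+Q'_{jj})$ if $e=f=\{i,j\}$, it is $Q_{ii}Q'_{ii}$ if $e\cap f=\{i\}$, and it is zero otherwise. Now \eqref{eq:SumShared} and Lemma \ref{lem:Correlations} give \eqref{eq:SecondOrder}.

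\step{2}{The contribution of $H^0$ to the first-order formula.}
Fix $\eta>0$ and a continuous function $\zeta:[0,1]\to[0,1]$ which vanishes where $w\le\eta$ and equals one where $w\ge2\eta$. By \eqref{eq:WallRate}, replacing $c^0(k)$ by $c^0(k)\zeta(k/n)$ costs at most $C\eta n\tau$. The new coefficients are $O_\eta(1/n)$, so \eqref{eq:Crude} and \eqref{eq:Girsanov} allow us to pass to $\PP^0_x$. On $\Omega_n$, only bulk particles contribute, and the coefficient at a collision of particle $i$ is $(\zeta(u_i)F(u_i)+o(1))/\rho_i$. Also $\EE^0(L^e_{2\tau}-L^e_\tau)=\rho_iJ_e$. Apply \eqref{eq:OffDiagonal}, let $n\to\infty$, and then let $\eta\to0$. This produces the term $\tau\,\EE\sum_iF(u_i)Q_{ii}$.

\step{3}{The contribution of $H^1$ to the first-order formula.}
Let $\Xi:=\int_\tau^{2\tau}\tr(Q\,dH^1)$. The last assertion of Lemma \ref{lem:Correlations} gives $\|\Xi\|_2^2\le Cn\tau$, so \eqref{eq:Girsanov} yields
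$$
\EE_x\Xi=\EE^0\Xi+\EE^0[\Xi\Lambda^0_{2\tau}]+\EE^0[\Xi\Lambda^1_{2\tau}]+o(n\tau),\qquad\Lambda^j_t:=\int_0^tb^j(Y)\cdot dY.
$$
The derivative of $w^{5/4}$ is $\frac14$-H\"older continuous, so $|b^0_q(Y(t))-b^0_q(x)|\le Cn^{-1/5}$ on $\Omega_n$. We may therefore replace $\Lambda^0_{2\tau}$ by $\sum_qb^0_q(x)(Y_q(2\tau)-x_q)$, at a cost $o(n\tau)$. Now condition on the path of $Y_q$ and on the colliding pair, and apply the first bound in \eqref{eq:ParityBound}. It follows that the first two terms on the right are $o(n\tau)$.

For the third, the It\^o--Tanaka formula gives $\Lambda^1_t=-(U(Y(t))-U(x))-\sum_f\ell^f_t$. Since $\Lambda^1$ is a martingale,
$$
\EE^0[\Xi\Lambda^1_{2\tau}]=\sum_e(\alpha_e^\top Q\alpha_e)\,\EE^0\int_\tau^{2\tau}\Lambda^1_t\,d\ell^e_t=-\sum_e(\alpha_e^\top Q\alpha_e)\Bigl(D_e+\sum_fC_{ef}\Bigr).
$$
By \eqref{eq:SumAll} and \eqref{eq:OffDiagonal}, this equals $-8\tau\sum_i\omega_i^2Q_{ii}+o(n\tau)$.
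\end{proof}

\subsection{Growth of volumes}
\label{subsec:Volume}

\begin{proof}[Proof of Theorem \ref{thm:MainLyapunov}]
Let $\Pi Y$ be stationary. Fix a small $\kappa>0$ and a subspace $\sL\subset\RR^n$ of dimension $\lfloor\kappa n\rfloor$. The constants below do not depend on $\kappa$. Let $P_t$ be the orthogonal projection onto $M_t\sL$, and let $e^{v_t}$ be the factor by which $M_t$ multiplies volumes in $\sL$. Then
\begin{equation}
\label{eq:Projection}
dv=\tr(P\,dH),\qquad dP=(I-P)\,dH\,P+P\,dH\,(I-P).
\end{equation}
By \eqref{eq:Dyson}, on $\Omega_n$ and for $t\le2\tau$,
\begin{equation}
\label{eq:ProjectionExpansion}
P_t=P_0+(I-P_0)H_tP_0+P_0H_t(I-P_0)+O(\eps_n^2)
\end{equation}
in operator norm. By \eqref{eq:Crude}, a remainder of this size contributes $O(n\eps_n^3)=o(n\tau)$ to an integral $\int\tr(\,\cdot\,dH)$. These statements and Proposition \ref{prop:Averaging} may be applied from any initial time.

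\step{1}{The mean growth rate.}
Insert \eqref{eq:ProjectionExpansion} into the formula for $dv$, and apply \eqref{eq:FirstOrder} with $Q=P$ and \eqref{eq:SecondOrder} with $(Q,Q')=(P,I-P)$. The two second-order terms are equal, by transposition. With all quantities on the right evaluated at time $t$, and using \eqref{eq:K},
\begin{multline*}
\tau^{-1}\EE(v_{t+2\tau}-v_{t+\tau})=\EE\sum_iP_{ii}\left(F(u_i)+8\beta\omega_i^2+8(1-\beta)\omega_i^2(1-P_{ii})\right)
\\
-8(1+\beta)\,\EE\sum_{i,j}K_{ij}P_{ii}P_{jj}+o(n).
\end{multline*}
We have $0\le P_{ii}\le1$ and $\sum_iP_{ii}=\lfloor\kappa n\rfloor$, while at most $\kappa n/2+2$ indices satisfy $\min\{u_i,1-u_i\}<\kappa/4$. Hence \eqref{eq:ChoiceOfA} gives
\begin{equation}
\label{eq:MeanGrowth}
\tau^{-1}\EE(v_{t+2\tau}-v_{t+\tau})\ge c\kappa^{3/2}n-C\Sigma(t)-o(n),\qquad\Sigma(t):=\EE\sum_{i,j}K_{ij}P_{ii}P_{jj}.
\end{equation}

\step{2}{The projection moves slowly.}
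Fix $t_0$ and put $P^*:=P_{t_0}$. By \eqref{eq:Projection},
$$
d\tr(P^*P)=2\tr(PP^*(I-P)\,dH).
$$
After insertion of \eqref{eq:ProjectionExpansion}, this consists of one term of type \eqref{eq:FirstOrder} and four of type \eqref{eq:SecondOrder}. In each of them, one of the matrices $Q,Q'$ has rank at most $\kappa n$, so its diagonal has $\ell^1$ norm at most $\kappa n$. Thus $\EE\tr(P^*P)$ changes by at most $(C\kappa+o(1))n\tau$ on each interval $[t+\tau,t+2\tau]$ with $t\ge t_0$. By \eqref{eq:WallRate}, an initial or final interval of length at most $\tau$ contributes $O(n^2\tau)=o(n)$. Consequently, for $0\le t-t_0\le h\le1$,
\begin{equation}
\label{eq:Slow}
\EE\|P_t-P^*\|_{HS}^2=2\,\EE\left(\tr P^*-\tr(P^*P_t)\right)\le C\kappa hn+o(n).
\end{equation}

\step{3}{The bound for $\Sigma$.}
The matrix with entries $n^{-1}p_{4\tau}(Y_i-Y_j)$ is positive semidefinite, and its norm is bounded when the configuration is regular. Its trace is $O(\tau^{-1/2})=o(n)$. By \eqref{eq:K} and \eqref{eq:Slow},
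$$
\Sigma(t)\le\frac Cn\,\EE\sum_{i\ne j}P^*_{ii}P^*_{jj}\,p_{4\tau}(Y_i(t)-Y_j(t))+C\kappa hn+o(n).
$$
The drifts are bounded, so Tanaka's formula and the occupation formula give
$$
\EE\Bigl[\int_{t_0}^{t_0+h}p_{4\tau}(Y_i-Y_j)\,dt\Bigm|\sF_{t_0}\Bigr]\le C\sqrt h.
$$
The average of $\Sigma$ over $[t_0,t_0+h]$ is therefore at most $C(\kappa^2h^{-1/2}+\kappa h)n+o(n)$.

Choose $h=\kappa^{2/3}$, average \eqref{eq:MeanGrowth} over $t\in[0,T]$, and let $T\to\infty$. Since $v_T\le\lfloor\kappa n\rfloor\log\|M_T\|$,
$$
\lfloor\kappa n\rfloor\lambda\ge\left(c\kappa^{3/2}-C\kappa^{5/3}-o(1)\right)n.
$$
The right side is positive if we first take $\kappa$ small and then $n$ large.
\end{proof}

\section{Failure of pathwise uniqueness}
\label{sec:Pathwise}
In \S \ref{subsec:Coordinates} we choose the parameters and introduce coordinates near a vertex. After the a priori estimates of \S \ref{subsec:Apriori}, we identify the linearization of a synchronous pair in \S \ref{subsec:Linearized}. We show in \S \ref{subsec:Repulsion} that the pair is repelled from the diagonal, and prove Theorem \ref{thm:MainPathwise} in \S \ref{subsec:Construction}.

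\subsection{Choice of the parameters and logarithmic coordinates}
\label{subsec:Coordinates}
Fix $\theta_*\in(0,1)$, fix $n$ and $g$ as in Theorem \ref{thm:MainLyapunov}, and let $d:=n+1$. For a large number $N$, to be chosen later, set
\begin{equation}
\label{eq:Parameters}
\gamma:=0,\qquad a_1:=1-\theta_*,\qquad a_{d+1-k}:=\frac{\theta_*}n+2Ng_k,\quad1\le k\le n.
\end{equation}
Then $\theta=1$, and $\theta_I=k\theta_*/n+2NG_k$ when $|I|=k\le n$. For large $N$, these numbers are as required in Theorem \ref{thm:MainPathwise}. Constants may now depend on $n$, $g$, and $\theta_*$, but they are independent of $N$ until $N$ is fixed.

Let $(X,X')$ be a synchronous pair, and put
$$
R:=X_1+\cdots+X_n,\qquad m:=\min_{i\le n}X_i,\qquad R_*:=\theta_*/20.
$$
Through \S \ref{subsec:Repulsion} we suppose that $m>0$, $R<R_*$, and $X\ne X'$ at time zero. While $R<1/2$, the process $R$ is a diffusion with drift $(\theta_*-R)/2$ and squared diffusion coefficient $R(1-R)$. Its scale function is
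$$
\varphi(R):=\int_0^Rx^{-\theta_*}(1-x)^{\theta_*-1}\,dx\asymp R^{1-\theta_*}.
$$
Let $\QQ$ be the law of the pair conditioned on $R$ reaching $2R_*$ before zero. This is the change of measure by the martingale $\varphi(R)$. Until $R$ reaches $2R_*$, it adds to $W$ a drift of norm at most $CR^{-1/2}$, and the drift of $R$ lies in $[\theta_*/4,C]$. In particular, $R$ reaches $2R_*$ in expected time at most $8R_*/\theta_*\le1$.

Through \S \ref{subsec:Repulsion}, expectations are taken under $\QQ$ and processes are indexed by the clock
$$
u:=N^2\int_0^t\frac{ds}m.
$$
Let $\zeta_1,\zeta_2\in(0,\infty]$ be the times, in this clock, at which $R$ reaches $R_*$ and $2R_*$. All processes are stopped at $\zeta_2$. The process $B:=N\int m^{-1/2}\,dW$ is a Brownian motion plus a drift bounded by $C/N$. For $i\le n$, put $Y_i:=N\log X_i$ and $q_i:=m/X_i\in(0,1]$, and let $Z:=\Pi Y$. It\^o's formula gives
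\begin{equation}
\label{eq:LogCoordinates}
dY_i=\sqrt{q_i}\,dB_i+q_i\,b^N_i(Y)\,du-\sqrt m\sum_{j\le d}\sqrt{X_j}\,dB_j,\qquad b^N_i:=b_i+\frac{\theta_*/n-1}{2N}.
\end{equation}
Thus $Y$ has bounded coefficients, and so does $N\log R$, whose drift is $O(1/N)$. It follows that $m>0$ at all finite clock times, and that $\QQ(\zeta_2\le T)\to0$ as $N\to\infty$ for each $T$, uniformly in the initial data.

Let $Y'_i:=N\log X'_i$. We measure the separation of the pair by
$$
\delta_i:=\log\frac{X'_i}{X_i},\qquad\xi:=N\Pi\delta,\qquad\bar\delta:=\frac1n\sum_{i\le n}\delta_i,\qquad V:=(\xi,\bar\delta)\in\sE\times\RR,\qquad D:=|V|,
$$
with $D:=\infty$ if $X'_i=0$ for some $i\le n$. Note that $|\delta_i|=|\bar\delta+\xi_i/N|\le\sqrt2D$. While $D\le1$, we have $X'_d>1/2$, and subtracting the equations for $Y$ and $Y'$ yields
\begin{equation}
\label{eq:Difference}
\begin{aligned}
N\,d\delta_i&=q_i\left(b_i(Y')-b_i(Y)\right)du+\sqrt{q_i}\left(e^{-\delta_i/2}-1\right)dB_i+q_i\left(e^{-\delta_i}-1\right)b^N_i(Y')\,du
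\\
&\quad-\sqrt m\sum_{j\le d}\left(\sqrt{X'_j}-\sqrt{X_j}\right)dB_j.
\end{aligned}
\end{equation}
The last term does not depend on $i$, so it does not enter the equation for $\xi$.

\subsection{A priori estimates}
\label{subsec:Apriori}

\begin{lem}[Increments of the separation]
\label{lem:Increments}
Let $\sigma\le\sigma'\le\sigma+h$ be stopping times, where $h\le1$, and suppose that $D\le D_*\le1$ on $[\sigma,\sigma']$ for an $\sF_\sigma$-measurable $D_*$. Then
\begin{equation}
\label{eq:ShortIncrement}
\EE\Bigl[\sup_{[\sigma,\sigma']}|V-V_\sigma|\Bigm|\sF_\sigma\Bigr]\le CD_*\sqrt h.
\end{equation}
Moreover, for all $p,T>0$,
\begin{equation}
\label{eq:ExponentialMoments}
\EE\sup_{u\le T}\exp\left(p\left|\log^+(1/D_u)-\log^+(1/D_0)\right|\right)\le C(p,T).
\end{equation}
\end{lem}

\begin{proof}
Except for the first, all coefficients in \eqref{eq:Difference} are bounded by $CD_*$. The rank of $i$ can differ in $Y$ and $Y'$ only if $|Y_i-Y_j|\le|\xi_i-\xi_j|\le2D_*$ for some $j\ne i$. So the first term is bounded by $Cq_i\sum_{j\ne i}1_{\{|Y_i-Y_j|\le2D_*\}}\,du$. We have $d\langle Y_i-Y_j\rangle=(q_i+q_j)\,du$, and Tanaka's formula bounds the expected local times of $Y_i-Y_j$ over $[\sigma,\sigma']$ by $C\sqrt h$. The occupation formula now gives \eqref{eq:ShortIncrement}.

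Let $\sigma_j$ be the successive times at which $\log^+(1/D)$ has changed by one. Each such change includes a passage, beginning at a stopping time, in which $D$ starts at a value not exceeding $e^{-1/2}$ and changes by a factor $e^{\pm1/4}$. By \eqref{eq:ShortIncrement}, $\QQ(\sigma_{j+1}-\sigma_j\le h\mid\sF_{\sigma_j})\le C\sqrt h$. Hence, for any $L>0$,
$$
\QQ(\sigma_j\le T)\le e^{LT}\,\EE e^{-L\sigma_j}\le e^{LT}\left(C\sqrt h+e^{-Lh}\right)^j.
$$
Taking $h$ small and then $L$ large proves \eqref{eq:ExponentialMoments}.
\end{proof}

Let $\eta:=(2n)^{-1}\min_{1\le k<n}G_k$, and measure the spread of the small coordinates by
$$
\sS:=\frac1\eta\log\sum_{i\le n}e^{-\eta Y_i}+N\log\frac Rn.
$$
Writing $\osc Y:=\max_iY_i-\min_iY_i$, we have by the arithmetic-geometric mean inequality
\begin{equation}
\label{eq:SpreadBounds}
\frac{\osc Y}n\le N\log\frac R{nm}\le\sS\le\osc Y+\frac{\log n}\eta.
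\end{equation}

\begin{lem}[Confinement of the small coordinates]
\label{lem:Spread}
The process $\sS$ has bounded coefficients. There is a constant $L_0$ such that, for large $N$, its drift is at most $-\eta$ whenever $\sS\ge L_0$.
\end{lem}

\begin{proof}
Put $\pi_i:=e^{-\eta Y_i}/\sum_je^{-\eta Y_j}$. By \eqref{eq:LogCoordinates}, the coefficients are bounded and the drift is at most $-\sum_i\pi_iq_ib_i(Y)+\eta/2+C/N$. Let $z_k$ be the value of $\pi_iq_i$ for the particle with $\varrho_i=k$. The sequence $z_k$ decreases, with $z_1\ge1/n$ and $z_n\le e^{-\eta\osc Y}$. Summation by parts gives
$$
\sum_kg_kz_k=\sum_{k<n}G_k(z_k-z_{k+1})\ge2\eta\left(1-ne^{-\eta\osc Y}\right),
$$
and the claim follows from \eqref{eq:SpreadBounds}.
\end{proof}

\subsection{The linearized equation}
\label{subsec:Linearized}
Let $\hat Z$ be the projection onto $\sE$ of a solution to \eqref{eq:Brownian}, let $H$ be as in \eqref{eq:Linearization}, and let $\hat V=(\hat\xi,r)\in\sE\times\RR$ solve
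\begin{equation}
\label{eq:LimitSystem}
d\hat\xi=dH\,\hat\xi-\frac r2\left(d\hat Z+b(\hat Z)\,du\right),\qquad dr=0.
\end{equation}
This is a linear equation which is solved path by path. We write $\EE_{z,v}$ for expectation when $\hat Z_0=z$ and $\hat V_0=v$.

\begin{lem}[Linearization of a synchronous pair]
\label{lem:Linearization}
Along any sequence of pairs with $N\to\infty$, $Z_0\to z$, $D_0\to0$, and $V_0/D_0\to v$, the processes $(Z,V/D_0)$ converge in law to $(\hat Z,\hat V)$ started at $(z,v)$.
\end{lem}

\begin{proof}
The processes $Z$ are tight, so $q_i\to1$ uniformly on bounded intervals, in probability. A limit of $Z$ is a Brownian motion in $\sE$ with bounded drift. It therefore spends zero time at ties and has the law of $\hat Z$. By \eqref{eq:ExponentialMoments}, $\sup_{u\le T}D_u/D_0$ is bounded in probability, and then \eqref{eq:ShortIncrement} and Aldous' criterion show that $V/D_0$ is tight. Pass to a subsequence and to a Skorokhod representation, and call the limit $(\hat\xi,r)$.

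Equation \eqref{eq:Difference} shows that $r$ is constant. Also $\delta_i/D_0\to r$ for each $i$. After division by $D_0$ and projection, the second and third terms in \eqref{eq:Difference} thus converge to $-\frac r2\Pi\,dB-rb(\hat Z)\,du$, which is the forcing term in \eqref{eq:LimitSystem}.

Consider the first term in \eqref{eq:Difference}, divided by $D_0$. By the proof of \eqref{eq:ShortIncrement}, its contribution on $[0,h]$ is small in probability when $h$ is small. On $[h,T]$ the limit has no triple collisions. Hence, far along the sequence and at almost every time,
$$
b_i(Y')-b_i(Y)=\sum_{j\ne i}c_{k_{\{i,j\}}}\left(1_{\{Y_i-Y_j+\xi_i-\xi_j>0\}}-1_{\{Y_i-Y_j>0\}}\right),
$$
where $k_{\{i,j\}}$ is locally constant near the collision times of the limiting pair. For a fixed real number $y$, apply It\^o's formula to a second antiderivative of $D_0^{-1}(1_{\{\cdot+D_0y>0\}}-1_{\{\cdot>0\}})$ and compare with Tanaka's formula. This gives
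$$
\frac1{D_0}\int_0^uq_i\left(1_{\{Y_i-Y_j+D_0y>0\}}-1_{\{Y_i-Y_j>0\}}\right)du'\to y\,L_u^{\{i,j\}}.
$$
Along a further subsequence, this holds almost surely, locally uniformly in $u$, and for all rational $y$. The integrand is monotone in $y$, so we may bound $(\xi_i-\xi_j)/D_0$ above and below by step functions. The first term therefore converges to $\sum_j\int c_{k_{\{i,j\}}}(\hat\xi_i-\hat\xi_j)\,dL^{\{i,j\}}$, the $i$-th component of $\int dH\,\hat\xi$.
\end{proof}

Every $(z,v)$ with $|v|=1$ arises from a sequence as in Lemma \ref{lem:Linearization}. A diagonal argument shows that the law of $(\hat Z,\hat V)$ is continuous in $(z,v)$, and \eqref{eq:ExponentialMoments} bounds the exponential moments of $\sup_{u\le1}|\log|\hat V_u||$ uniformly. In particular, $(\hat Z_j,\hat V_j/|\hat V_j|)$, $j=0,1,\ldots$, is a Feller chain.

\begin{lem}[Growth in every direction]
\label{lem:Irreducible}
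If $\nu$ is an invariant probability measure for this chain, then
$$
\lambda(\nu):=\int\EE_{z,v}\log|\hat V_1|\,d\nu\ge\lambda.
$$
\end{lem}

\begin{proof}
We may assume that $\nu$ is ergodic. Its first marginal is the invariant law of $\hat Z$, which has a positive density. Let $\sL(z)$ be the linear space of those $v$ for which $\limsup_{u\to\infty}u^{-1}\log|\hat V_u|\le\lambda(\nu)$ almost surely, starting from $(z,v)$. Put $\sL_0(z):=\{\xi:(\xi,0)\in\sL(z)\}$. By the Markov property,
\begin{equation}
\label{eq:Invariance}
v\in\sL(z)\quad\Longrightarrow\quad\hat V_u\in\sL(\hat Z_u)\quad\hbox{almost surely, for each }u.
\end{equation}
By the ergodic theorem and the moment bound, $\sL(z_*)$ contains a vector $(\xi,r)\ne0$ for some $z_*$ with distinct coordinates. Let $\sC\subset\sE$ be the open set of points ordered like $z_*$. On $\sC$ the drift $b$ is a non-zero constant vector.

Starting from $z\in\sC$, the process stays in $\sC$ until time $u$ with positive probability, and on that event the law of $\hat Z_u$ is equivalent to Lebesgue measure on $\sC$. On the same event, $\hat\xi_u=\hat\xi_0-\frac r2(\hat Z_u-z+bu)$. Let $\sL_*$ be the space of vectors which belong to $\sL_0(z')$ for almost every $z'\in\sC$. By \eqref{eq:Invariance}, $\sL_0(z)\subset\sL_*$ for every $z\in\sC$, and so $\sL_0(z)=\sL_*$ for almost every $z\in\sC$. Furthermore, $\sL_*\ne\{0\}$. This is clear if $r=0$. If $r\ne0$, we apply \eqref{eq:Invariance} at $z_*$ with $u=1$ and $u=2$, and subtract to obtain $b\in\sL_*$.

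Let $e$ be the pair occupying ranks $k$ and $k+1$ in $\sC$. With positive probability, the pair $e$ accumulates positive local time during $[0,1]$, no other pair collides, and $\hat Z_1\in\sC$. On this event $M_1=\exp(c_kL^e_1\alpha_e\alpha_e^\top)$, and \eqref{eq:Invariance} shows that $M_1\sL_*\subset\sL_*$. Since $c_k\ne0$, either $\alpha_e\in\sL_*$ or $\alpha_e\perp\sL_*$. These $n-1$ vectors $\alpha_e$ span $\sE$, and consecutive ones are not orthogonal. Hence $\sL_*=\sE$. Finally, $M_u$ preserves $\sE$ and is the identity on $\sE^\perp$, so its growth rate on $\sE$ is $\lambda>0$. Thus $\lambda\le\lambda(\nu)$.
\end{proof}

\subsection{Repulsion from the diagonal}
\label{subsec:Repulsion}
For a constant $K>0$, define $\sV:=K\sS+\log^+(1/D)\ge0$.

\begin{lem}[Drift inequality]
\label{lem:Drift}
There are constants $K,T,L$ such that, for all large $N$,
$$
\EE(\sV_T-\sV_0)\le-1\quad\hbox{whenever }\sV_0\ge L.
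$$
\end{lem}

\begin{proof}
\step{1}{Large spread.}
Let $T$ be a positive integer. Applying \eqref{eq:ExponentialMoments} on unit intervals, we see that the expected change of $\log^+(1/D)$ over $[0,T]$ is at most $C_1T$. Take $K:=2(C_1+2)/\eta$. By Lemma \ref{lem:Spread}, there is an $L_1(T)$ such that $\EE(\sS_T-\sS_0)\le-\eta T/2$ when $\sS_0\ge L_1(T)$ and $N$ is large. Indeed, it is then unlikely that $\zeta_2\le T$ or that $\sS$ falls to $L_0$ by time $T$. For such initial data, $\EE(\sV_T-\sV_0)\le-2T$.

\step{2}{The limiting system.}
Let $\hat\sS(z):=\eta^{-1}\log\sum_ie^{-\eta z_i}$. This is the limit of $\sS$ as $N\to\infty$ and $Z\to z$. Put
$$
f(z,v):=\EE_{z,v}\left[K\left(\hat\sS(\hat Z_1)-\hat\sS(z)\right)-\log|\hat V_1|\right].
$$
This function is bounded and continuous. By Step 1 with $T=1$ and Lemma \ref{lem:Linearization}, $f\le-1$ outside a compact set.

Take any starting points and any integers $T_j\to\infty$, and let $\nu_j$ be the average of the laws of the chain at times $0,\ldots,T_j-1$. Let $\nu$ be a vague limit along a subsequence, with total mass $|\nu|\le1$. The Feller property makes $\nu$ sub-invariant, and a finite sub-invariant measure is invariant. Since $\hat\sS$ is integrable under the invariant law of $\hat Z$, Lemma \ref{lem:Irreducible} gives $\int f\,d\nu\le-\lambda|\nu|$. The positive part of $f+1$ has compact support, so along the subsequence
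$$
\limsup_j\int f\,d\nu_j\le\int(f+1)\,d\nu-1\le-\min\{\lambda,1\}.
$$
We can therefore fix an integer $T$ such that, for all $z$ and all unit vectors $v$,
\begin{equation}
\label{eq:LimitDrift}
\EE_{z,v}\left[K\left(\hat\sS(\hat Z_T)-\hat\sS(z)\right)-\log|\hat V_T|\right]\le-2.
\end{equation}

\step{3}{Bounded spread.}
If $\sS_0\le L_1(T)$, then $Z_0$ lies in a compact set, by \eqref{eq:SpreadBounds}. The increments of $\sV$ are uniformly integrable, by Lemmas \ref{lem:Increments} and \ref{lem:Spread}. Thus Lemma \ref{lem:Linearization} and \eqref{eq:LimitDrift} provide a $D_1\in(0,1)$ such that $\EE(\sV_T-\sV_0)\le-1$ when $D_0\le D_1$ and $N$ is large. It remains to take $L:=KL_1(T)+\log(1/D_1)$.
\end{proof}

Let $x^\eps:=(\eps/n,\ldots,\eps/n,1-\eps)\in\Delta^{d-1}$.

\begin{prop}[Separation along an excursion]
\label{prop:Separation}
For each sufficiently large $N$, there is a $\delta_*>0$ with the following property. If $0<\eps<R_*$, $X(0)=x^\eps$, and $X'_d(0)\le1-2\eps$, then with $\QQ$-probability at least $1/2$ we have $|X-X'|\ge\delta_*$ when $R$ first reaches $R_*$.
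\end{prop}

\begin{proof}
The increments of $\sV$ over $[0,T]$ have bounded exponential moments. By Lemma \ref{lem:Drift} and Taylor's formula, there is a $p\in(0,1)$, independent of $N$, such that $\EE e^{p(\sV_T-\sV_0)}\le1-p/2$ when $\sV_0\ge L$. Define
$$
\sH:=m\,e^{p\sV}.
$$
Since $N\log m=\min_iY_i$, we have $\sup_{u\le T}|m_u/m_0-1|\to0$ in $L^2$ as $N\to\infty$, uniformly in the initial data. We may thus fix $N\ge2/(pK)$ so large that, for all $j\ge0$ and on the event $E_j:=\{jT<\zeta_1\}$,
\begin{gather}
\label{eq:Foster}
\EE[\sH_{(j+1)T}\mid\sF_{jT}]\le(1-p/4)\sH_{jT}+Cm_{jT},
\\
\label{eq:BlockBounds}
\EE\Bigl[\sup_{[jT,(j+1)T]}\sH\Bigm|\sF_{jT}\Bigr]\le C\sH_{jT},\qquad m_{jT}\le C\,\EE\Bigl[\int_{jT}^{(j+1)T\wedge\zeta_2}m\,du\Bigm|\sF_{jT}\Bigr].
\end{gather}
From now on constants may depend on $N$, but not on $\eps$ or $X'(0)$.

The integral $N^{-2}\int_0^{\zeta_2}m\,du$ is at most the original time needed for $R$ to reach $2R_*$, whose expectation is at most one. So \eqref{eq:BlockBounds} gives $\sum_j\EE[m_{jT};E_j]\le C$. Initially, $\sS_0=\eta^{-1}\log n$ and some $\delta_i\ge\log2$, so $\sH_0\le C$. Summing \eqref{eq:Foster}, we obtain
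\begin{equation}
\label{eq:Summable}
\sum_{j\ge0}\EE[\sH_{jT};E_j]\le C.
\end{equation}
By \eqref{eq:SpreadBounds} and the choice of $N$,
\begin{equation}
\label{eq:HLower}
m\ge\frac Rn\,e^{-p\sV/2}\quad\hbox{and}\quad\sH\ge\frac Rn\,e^{p\sV/2}.
\end{equation}
Under $\QQ$, almost every path of $R$ is bounded away from zero until it reaches $2R_*$. Hence \eqref{eq:Summable} and \eqref{eq:HLower} force $\zeta_1<\infty$ almost surely. Now \eqref{eq:BlockBounds} and \eqref{eq:Summable} give $\EE\sH_{\zeta_1}\le C$. With probability at least $1/2$, therefore, $\sV_{\zeta_1}\le C$. On this event $m\ge c$ and $D\ge c$ at time $\zeta_1$, and these bounds imply $|X-X'|\ge\delta_*$.
\end{proof}

\subsection{Construction of two distinct solutions}
\label{subsec:Construction}
We return to the original time and the original measure.

\begin{proof}[Proof of Theorem \ref{thm:MainPathwise}]
Use the parameters \eqref{eq:Parameters}, with $N$ as in Proposition \ref{prop:Separation}.

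\step{1}{Solutions starting at a vertex.}
Start two processes at $x^0=(0,\ldots,0,1)$ and perform a sequence of trials. At the beginning of a trial, move $X$ to $x^\eps$ and, if $X'_d>1-2\eps$, move $X'$ to $x^{2\eps}$. Then run a synchronous pair until $R$ reaches zero or $2R_*$. In the first case $X=x^0$ again, and a new trial begins. In the second case the trial is a success, and the pair continues without further jumps.

Given the past, a trial succeeds with probability $\varphi(\eps)/\varphi(2R_*)\ge c\eps^{1-\theta_*}$. Each jump has size at most $C\eps$. The expected total size of the jumps is thus $O(\eps^{\theta_*})$, which tends to zero. Until the success, $R$ has drift at least $\theta_*/4$ and only upward jumps, so the time of success has expectation at most one. Given its initial data, the successful trial has law $\QQ$. Proposition \ref{prop:Separation} and Markov's inequality give
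$$
\PP\Bigl(\sup_{t\le4}|X(t)-X'(t)|\ge\delta_*\Bigr)\ge\frac12-\frac14=\frac14.
$$
By Lemma \ref{lem:Stability}, a limit point as $\eps\to0$ is a synchronous pair of solutions to \eqref{eq:Jacobi}, both starting at $x^0$. It satisfies the same inequality, so its two members differ with positive probability.

\step{2}{Arbitrary starting points.}
By Step 3 of the proof of Lemma \ref{lem:SimplexFromOrthant}, a solution from any point enters $\{R<R_*\}$ with positive probability. From there it reaches $x^0$ with probability at least $1-\varphi(R_*)/\varphi(2R_*)>0$. Let two solutions coincide until they reach $x^0$, and continue them by the pair from Step 1. This disproves pathwise uniqueness.

\step{3}{Absence of strong solutions.}
Extend the coefficients of \eqref{eq:Jacobi} by zero outside the simplex. A solution of the extended equation which starts in the simplex remains there, since it would be constant on any excursion outside. The extended equation is thus unique in law, by Theorem \ref{thm:MainLaw}. Cherny's theorem \cite{Cherny} states that, for a given starting point, uniqueness in law together with the existence of a strong solution implies pathwise uniqueness. Hence there is no strong solution.
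\end{proof}

\end{document}
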